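\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ltau}{\underline{\tau}}
\newcommand{\utau}{\overline{\tau}}

\title{\bf The $L^q$-spectrum of an arbitrary self-affine measure near $q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 28A80, Secondary 37C45, 60F10.}
\footnotetext{\emph{Key words and phrases}: Self-affine measure, $L^q$ dimension, overlaps, large deviations.}

\begin{abstract}
\noindent
We prove that the $L^q$ dimensions of every self-affine measure on $\R^d$ converge to its Hausdorff dimension as
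$q$ decreases to $1$. No separation, irreducibility or domination is assumed. This was known for self-similar
measures by a theorem of Shmerkin and Solomyak. The result follows from an exponential bound for the mass of
unusually heavy cubes, which is stable under small changes of the translations. We also obtain the limit from the
left, and hence differentiability of the $L^q$-spectrum at $q=1$, when the linear parts are equal and when the
dimension equals the Lyapunov dimension. We give applications to convolutions and to level sets of the local
dimension.
\end{abstract}

\section{Introduction}

The Hausdorff dimension of a measure describes the mass of a typical small ball, and the $L^q$ dimensions take the
exceptional balls into account as well. The first is accessible by entropy methods. The second are what is needed
to estimate convolutions and densities. One would therefore like to know that little is lost in passing from the
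exponent $q=1$ to exponents close to $1$. We study this stability question for self-affine measures.

Let $\Lambda$ be a finite set, and let $S_a(x)=A_ax+t_a$, $a\in\Lambda$, be affine maps of $\R^d$ with $A_a$
invertible and $\|A_a\|<1$. Given positive weights $p_a$ with sum $1$, the \emph{self-affine measure} is the unique
probability measure $\nu$ with $\nu=\sum_ap_a\,\nu\circ S_a^{-1}$. Let $\cQ_n$ be the partition of $\R^d$ into the
half-open cubes of the grid $e^{-n}\mathbb{Z}^d$. The lower and upper \emph{$L^q$-spectra} are defined for $q>0$ by
\[
\ltau(q)=\liminf_{n\to\infty}\frac{-1}{n}\log\sum_{Q\in\cQ_n}\nu(Q)^q,\qquad
\utau(q)=\limsup_{n\to\infty}\frac{-1}{n}\log\sum_{Q\in\cQ_n}\nu(Q)^q.
\]
Both vanish at $q=1$, and their quotients by $q-1$ are the \emph{$L^q$ dimensions}. The one-sided derivatives at
$q=1$ bound the local dimensions of a measure (see \cite{Ngai}), but in general they do not equal them. The problem
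is whether they equal the Hausdorff dimension $\dim\nu$ when $\nu$ is self-affine.

For self-similar measures the two spectra coincide, by a theorem of Peres and Solomyak \cite{PS}. Shmerkin and
Solomyak proved the following result \cite[Theorem 5.1]{SS} and used it to obtain densities in $L^q$.

\vspace{2mm}
\noindent
\emph{If all the maps $S_a$ are similarities, then $\ltau(q)/(q-1)\to\dim\nu$ as $q\downarrow1$.}
\vspace{2mm}

Their proof rests on the submultiplicativity of the sums $\sum_Q\nu(Q)^q$. This is not available in the affine case,
where the preimage of a cube is no longer comparable to a cube. Indeed, even the box dimension of a self-affine set,
which corresponds to $q=0$, need not exist \cite{Box}. The $L^q$-spectrum has been computed for almost all
translations of sufficiently contracting systems (Falconer \cite{Fal}, Barral and Feng \cite{BF}), and for certain
planar carpets with a separation condition (Feng and Wang \cite{FW}, Fraser \cite{Fr}). For an arbitrary system,
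Feng \cite{Feng}, extending work of B\'ar\'any and K\"aenm\"aki \cite{BK}, proved that the local dimension exists
almost everywhere and is given by a Ledrappier--Young formula. That theorem gives no rate, so it does not control
any $q\neq1$.

Our main result settles the problem from the right for all self-affine measures.

\vspace{2mm}
\noindent
\emph{For every self-affine measure $\nu$ on $\R^d$,
\[
\lim_{q\downarrow1}\frac{\ltau(q)}{q-1}=\lim_{q\downarrow1}\frac{\utau(q)}{q-1}=\dim\nu.
\]
More precisely, if $\alpha<\dim\nu$, then the cubes of $\cQ_n$ of mass greater than $e^{-\alpha n}$ have
exponentially small total mass, uniformly for all translations close to the given ones.}
\vspace{2mm}

The idea is that a cube has small mass if one can guess, from the cube, the sequence of maps which led to it.
Feng's formula says how well each map can be guessed from a suitable projection of the point. We show that the
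guesses can be made nearly as well from a bounded window of data, so that elementary large deviation estimates apply.
Finite approximation of the same conditional entropies underlies Feng's theorem that $\dim\nu$ is lower
semicontinuous in the translations \cite{Feng}.

For the derivative from the left we prove the following.

\vspace{2mm}
\noindent
\emph{If all the matrices $A_a$ are equal, or if $\dim\nu$ equals the Lyapunov dimension computed with the random walk
entropy, then $\ltau$ and $\utau$ are differentiable at $q=1$ with derivative $\dim\nu$.}
\vspace{2mm}

We do not settle the derivative from the left for the remaining systems. We also mention a related result of Kittle and
Kogler \cite{KK}: an absolutely continuous self-similar measure has a density in $L^q$ for some $q>1$. We do not prove
its self-affine analogue. In Section 5 we obtain such densities for convolutions.

Throughout the paper logarithms are natural and matrix norms are Euclidean operator norms. We write $Q_n(x)$ for the
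cube of $\cQ_n$ containing $x$. When the linear parts and weights are fixed and $t=(t_a)$ varies, we write $\nu_t$ for $\nu$.

\section{Notation and preliminary results}

Let $\Omega=\Lambda^{\mathbb{Z}}$, with the product measure $\PP=p^{\mathbb{Z}}$ and the left shift $T$. For
$\omega\in\Omega$ and $i\le j$ put
\[
S_{[i,j)}=S_{\omega_i}\circ\cdots\circ S_{\omega_{j-1}},\quad
A_{[i,j)}=A_{\omega_i}\cdots A_{\omega_{j-1}},\quad
X_j=\lim_{m\to\infty}S_{[j,m)}(0).
\]
Then $X_j=X_0\circ T^j$ is a continuous function on $\Omega$ with law $\nu$, and $X_0=S_{[0,j)}(X_j)$ for $j\ge0$. It is
linear in $t$, and with $\rho=\max_a\|A_a\|$ we have
\begin{equation}\label{size}
|X_j|\le(1-\rho)^{-1}\max_a|t_a|.
\end{equation}
A sequence of events indexed by $n$ holds \emph{with overwhelming probability} if, for some $c>0$ and all large $n$,
the $n$th event fails with probability at most $e^{-cn}$. We include the proof of the following standard fact.

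\begin{lemma}\label{birkhoff}
Let $\varphi$ be a continuous real function on $\Omega$, let $0\le b'<b$ and $\eps>0$. With overwhelming probability,
\[
\Big|\sum_{b'n\le j<bn}\varphi(T^j\omega)-(b-b')n\,\E\varphi\Big|\le\eps n.
\]
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $\varphi$ depends on $L$ consecutive coordinates. The terms with $j$ in a
fixed residue class modulo $L$ are then independent and bounded, and Hoeffding's inequality applies to each class.
\end{proof}

Let $\sigma_1(M)\ge\dots\ge\sigma_d(M)$ be the singular values of an invertible matrix $M$. Let $\Pi_k(M)$ be the
orthogonal projection onto the span of orthonormal eigenvectors of $M^{*}M$ belonging to
$\sigma_1(M)^2,\dots,\sigma_k(M)^2$. If these are not unique we fix a choice. Thus
\begin{equation}\label{sing}
|Mv|\ge\sigma_k(M)\,|\Pi_k(M)v|,\qquad v\in\R^d.
\end{equation}
By Oseledets' theorem (see \cite{Ruelle}), the limits
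\[
\lambda_k=-\lim_{L\to\infty}\frac1L\log\sigma_k(A_{[-L,0)})
\]
exist almost surely and are constants, with $0<\lambda_1\le\dots\le\lambda_d<\infty$. Let $\chi_1<\dots<\chi_s$ be their
distinct values, and let $d_i$ be the number of $k$ with $\lambda_k\le\chi_i$. The same theorem shows that
\begin{equation}\label{oseledets}
\Pi^i=\lim_{L\to\infty}\Pi_{d_i}(A_{[-L,0)}),\qquad 1\le i\le s,
\end{equation}
exists almost surely. Its kernel is the space of vectors $v$ for which $|A_{[-L,0)}v|$ decays at an exponential rate
greater than $\chi_i$. We define the entropies
\[
h_0=-\sum_ap_a\log p_a,\qquad h_i=H(\omega_0\mid\Pi^i,\,\Pi^iX_0),\quad 1\le i\le s.
\]
The past $(\omega_j)_{j<0}$ determines $\Pi^i$ and is independent of $(\omega_0,X_0)$. Hence $h_i$ is unchanged if we
also condition on the whole past, which is how it is defined in \cite{Feng}. We use the following case of
\cite[Theorems 1.2 and 1.3]{Feng}.

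\begin{theorem}[Feng]\label{feng}
For $\nu$-almost every $x$,
\[
\lim_{r\to0}\frac{\log\nu(B(x,r))}{\log r}=\dim\nu=\sum_{i=1}^s\frac{h_{i-1}-h_i}{\chi_i}.
\]
\end{theorem}

We record two consequences. First,
\begin{equation}\label{inprob}
-\tfrac1n\log\nu(Q_n(X_0))\to\dim\nu\quad\text{in probability}.
\end{equation}
Indeed, $Q_n(x)\subset B(x,\sqrt d\,e^{-n})$. On the other hand, $B(x,e^{-n})$ is covered by $Q_n(x)$ and its
neighbours, so the points with $\nu(Q_n(x))<e^{-\eps n}\nu(B(x,e^{-n}))$ have total mass at most $3^de^{-\eps n}$.
Second, since $\sum_Q\nu(Q)^q=\E\,\nu(Q_n(X_0))^{q-1}$, it follows from \eqref{inprob} that
\begin{equation}\label{easy}
\ltau(q)\le\utau(q)\le(q-1)\dim\nu,\qquad q>0.
\end{equation}

We also need large deviations for singular values without an irreducibility assumption. The argument is the classical
one of Furstenberg and Kifer \cite{FK}, and we give it for completeness.

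\begin{lemma}\label{values}
Let $b,\eps>0$. With overwhelming probability,
\[
|\log\sigma_k(A_{[0,j)})+j\lambda_k|\le\eps n\qquad\text{for all }\,1\le k\le d,\ 0\le j\le bn.
\]
\end{lemma}

\begin{proof}
For $j$ at most a small multiple of $n$ the inequality always holds. Moreover
$\sigma_1(M)\cdots\sigma_k(M)=\|\wedge^kM\|$. By a union bound over $j$, it therefore suffices to prove the following.
If $B_a$, $a\in\Lambda$, are invertible matrices and the products $G_j=B_{\omega_{j-1}}\cdots B_{\omega_0}$ have top
Lyapunov exponent $\gamma$, then $\PP(|\log\|G_j\|-j\gamma|>2\eps j)$ is exponentially small in $j$. We apply this to
$B_a=(\wedge^kA_a)^{*}$.

For the upper bound choose $L$ with $\E\log\|G_L\|\le L(\gamma+\eps)$, cut the product into blocks of length $L$, and
apply Hoeffding's inequality.

For the lower bound, put the matrices in block triangular form with irreducible diagonal blocks. One of the diagonal
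blocks has top exponent $\gamma$ \cite[Lemma 3.6]{FK}, so we may assume that the family is irreducible. We claim that for some $L$,
\begin{equation}\label{uniform}
\E\log|G_Lv|\ge L(\gamma-\eps)\quad\text{for all unit vectors }v.
\end{equation}
Otherwise choose a violating vector $v_L$ for each $L$, and average the laws of the directions of $G_jv_L$ over $j<L$.
A weak limit of these averages is a stationary measure on the projective space, and the integral of the continuous
function $\sum_ap_a\log(|B_av|/|v|)$ against it is at most $\gamma-\eps$. The same holds for some ergodic stationary measure. By
the ergodic theorem there is then $v\ne0$ with
\[
\limsup_{j\to\infty}\tfrac1j\log|G_jv|\le\gamma-\eps\quad\text{almost surely}.
\]
The vectors with this property form a subspace, which is invariant under each $B_a$ because $p_a>0$. It is therefore
the whole space, contrary to the definition of $\gamma$. This proves \eqref{uniform}.

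Now fix a unit vector $v$. The increments $\log|G_{(m+1)L}v|-\log|G_{mL}v|$ are bounded, and by \eqref{uniform} their
conditional means given $\omega_0,\dots,\omega_{mL-1}$ are at least $L(\gamma-\eps)$. The Azuma--Hoeffding inequality
completes the proof.
\end{proof}

\section{The derivative from the right}

In this section the linear parts and the weights are fixed and arbitrary. We state the two main results.

\begin{theorem}\label{heavy}
Let $t^0$ be a tuple of translations and let $\alpha<\dim\nu_{t^0}$. There are $c>0$, $n_0$ and a neighbourhood $U$ of
$t^0$ such that
\[
\nu_t\{x:\ \nu_t(Q_n(x))>e^{-\alpha n}\}\le e^{-cn}\qquad\text{for all }\,t\in U,\ n\ge n_0.
\]
\end{theorem}

\begin{theorem}\label{right}
For every self-affine measure $\nu$, both $\ltau$ and $\utau$ have right derivative $\dim\nu$ at $q=1$. Moreover, if
$\alpha<\dim\nu_{t^0}$, there are $q>1$ and a neighbourhood $U$ of $t^0$ such that the lower spectrum of $\nu_t$
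satisfies $\ltau(q)\ge\alpha(q-1)$ for all $t\in U$.
\end{theorem}

We need four lemmas. The first bounds the mass of a cube in terms of any rule $\theta_Q$ for guessing the word from the
cube. It is a form of the change of measure inequality used in information theory to compare code lengths. For
$w\in\Lambda^N$ we write $p_w=p_{w_0}\cdots p_{w_{N-1}}$.

\begin{lemma}\label{guess}
Let $n,N\ge1$ and $u>0$. For each $Q\in\cQ_n$ let $\theta_Q$ be a probability vector on $\Lambda^N$. Put
$w=(\omega_0,\dots,\omega_{N-1})$ and $Q=Q_n(X_0)$. Then, with probability at least $1-e^{-u}$,
\[
-\log\nu(Q)\ge\log\frac{\theta_Q(w)}{p_w}-u.
\]
\end{lemma}

\begin{proof}
The probability of a given pair $(w,Q)$ is at most $p_w$. Hence
\[
\E\,\frac{\nu(Q)\,\theta_Q(w)}{p_w}\le\sum_{Q}\nu(Q)\sum_w\theta_Q(w)=1,
\]
and Markov's inequality applies.
\end{proof}

The second lemma provides continuous rules for guessing a single letter. Let $\mathcal{G}$ be the compact set of all
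orthogonal projections of $\R^d$.

\begin{lemma}\label{rule}
Let $1\le i\le s$ and $\eps>0$. There are positive functions $g^i_a$ on $\mathcal{G}\times\R^d$, $a\in\Lambda$, with sum
$1$, such that each $\log g^i_a$ is bounded and uniformly continuous, and
\[
\E\big[-\log g^i_{\omega_0}(\Pi^i,\Pi^iX_0)\big]<h_i+\eps.
\]
\end{lemma}

\begin{proof}
The pair $(\Pi^i,\Pi^iX_0)$ takes its values in $\mathcal{G}\times B$, where $B$ is a closed ball. For the conditional
probabilities $g_a$ of the events $\{\omega_0=a\}$ given this pair, the expectation equals $h_i$. Replacing $g_a$ by
$(1-\eta)g_a+\eta/|\Lambda|$ increases it by at most $-\log(1-\eta)$. The new vector takes its values in the compact
convex set of probability vectors with all entries at least $\eta/|\Lambda|$, on which the logarithms of the entries are
Lipschitz. Approximate it in $L^1$ by a continuous map from $\mathcal{G}\times B$ into this set, and extend that map by
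composing with the radial retraction onto $B$.
\end{proof}

The next two lemmas show that the projection attached to a long product is usually almost determined by its last $L$
factors. The first is a standard estimate, familiar from proofs of the avalanche principle (see \cite{DK}).

\begin{lemma}\label{angle}
For invertible matrices $M$, $W$ and $1\le k<d$,
\[
\|\Pi_k(MW)-\Pi_k(W)\|\le\frac{\sigma_{k+1}(W)}{\sigma_k(W)}\cdot\frac{\|\wedge^kM\|\,\|\wedge^kW\|}{\|\wedge^k(MW)\|}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ and $\xi'$ be unit decomposable $k$-vectors representing the ranges of $\Pi_k(MW)$ and $\Pi_k(W)$. They are
top right singular vectors of $\wedge^k(MW)$ and $\wedge^kW$. In particular, for some unit vector $\zeta$,
\[
\xi=(\wedge^kW)^{*}(\wedge^kM)^{*}\zeta\,/\,\|\wedge^k(MW)\|.
\]
The second singular value of $\wedge^kW$ is $\|\wedge^kW\|\,\sigma_{k+1}(W)/\sigma_k(W)$. Hence the component of $\xi$
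orthogonal to $\xi'$ has length at most the right-hand side of the asserted inequality. Finally, $|\langle\xi,\xi'\rangle|$ is the
product of the cosines of the principal angles between the two ranges, and $\|\Pi_k(MW)-\Pi_k(W)\|$ is the sine of the
largest of these angles. So this norm is at most $(1-\langle\xi,\xi'\rangle^2)^{1/2}$.
\end{proof}

\begin{lemma}\label{window}
Let $k=d_i$ for some $i$, and let $b,\delta>0$. For every sufficiently large $L$, with overwhelming probability there are
at most $\delta n$ indices $L\le j<bn$ for which
\[
\|\Pi_k(A_{[0,j)})-\Pi_k(A_{[j-L,j)})\|>\delta.
\]
\end{lemma}

\begin{proof}
For $k=d$ both projections are the identity. Let $k<d$, and put $\beta=\lambda_{k+1}-\lambda_k>0$ and
$\gamma=\lambda_1+\dots+\lambda_k$. Define
\[
u_j=\log\|\wedge^kA_{[0,j)}\|,\qquad v_j=\log\|\wedge^kA_{[j-L,j)}\|,\qquad \Delta_j=u_{j-L}+v_j-u_j.
\]
Then $u_j\le0$ and $\Delta_j\ge0$. By bounded convergence, $\E v_j=L(\eta_L-\gamma)$ with $\eta_L\to0$ as
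$L\to\infty$. For fixed $L$, Lemmas \ref{birkhoff} and \ref{values} show that with overwhelming probability
\[
\sum_{L\le j<bn}v_j\le bnL(\eta_L-\gamma)+n,\qquad -u_j\le\gamma bn+n/L\quad(0\le j<bn).
\]
The sum of the differences $u_{j-L}-u_j$ over $L\le j<bn$ telescopes to $L$ terms $u_j$ and $L$ terms $-u_j$. It is
thus at most $L\gamma bn+n$, and we obtain
\[
\sum_{L\le j<bn}\Delta_j\le bnL\eta_L+2n.
\]
Consequently $\Delta_j>\beta L/4$ for at most $4n(b\eta_L+2/L)/\beta$ indices.

Let $\pi_L$ be the probability that $\sigma_{k+1}(A_{[-L,0)})>e^{-\beta L/2}\sigma_k(A_{[-L,0)})$. Then $\pi_L\to0$. By
Lemma \ref{birkhoff}, with overwhelming probability this inequality holds with $A_{[j-L,j)}$ in place of $A_{[-L,0)}$ for at most
$n(b\pi_L+1/L)$ indices $L\le j<bn$.

At every other index, Lemma \ref{angle} with $M=A_{[0,j-L)}$ and $W=A_{[j-L,j)}$ bounds the difference of the
projections by $e^{-\beta L/4}$. The assertion follows once $L$ is large.
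\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{heavy}]
Let $X_j^0$ and $h_i$ be the objects of Section 2 for the translations $t^0$, and let $X_j$ correspond to $t$. Put
$R=\sup|X_0^0|$, $b_i=1/\chi_i$ and $b_{s+1}=0$. Summation by parts in Theorem \ref{feng} gives
\begin{equation}\label{abel}
\dim\nu_{t^0}=\sum_{i=1}^s(b_i-b_{i+1})(h_0-h_i).
\end{equation}

\emph{Choice of the parameters.} Fix $\eps>0$, take the functions $g_a^i$ of Lemma \ref{rule} for $t^0$, and put
\[
\ell^i(a,\Pi,y)=\log\big(g^i_a(\Pi,y)/p_a\big).
\]
Let $K$ be a bound for all $|\ell^i|$. Choose $0<\delta<\min_i(b_i-b_{i+1})$ with $\delta\le\eps$ and $K\delta\le\eps$,
so small that
\begin{equation}\label{modulus}
|\ell^i(a,\Pi,y)-\ell^i(a,\Pi',y')|\le\eps\quad\text{if }\ \|\Pi-\Pi'\|\le\delta,\ |y-y'|\le(R+2)\delta.
\end{equation}
By \eqref{size} and linearity in $t$, there is a neighbourhood $U$ of $t^0$ such that $|X_j-X_j^0|\le\delta$ for all $t\in U$, $j$ and $\omega$.

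For an integer $L$ put $P^i_j=\Pi_{d_i}(A_{[j-L,j)})$ and
\[
\varphi_i(\omega)=\ell^i(\omega_0,P_0^i,P_0^iX_0^0).
\]
This function is continuous on $\Omega$. By \eqref{oseledets}, Lemma \ref{rule} and bounded convergence, we may fix $L$
so large that
\begin{equation}\label{mean}
\E\varphi_i>h_0-h_i-\eps,\qquad1\le i\le s,
\end{equation}
and that Lemma \ref{window} holds for each $i$, with $b=b_1$ and our $\delta$.

\emph{The rule for guessing.} Let $t\in U$ and $N=\lceil b_1n\rceil$. Consider the disjoint sets of integers
\[
J_i=\{j:\ b_{i+1}n\le j<(b_i-\delta)n\},\qquad1\le i\le s.
\]
Given a cube $Q\in\cQ_n$ with centre $z$, a word $w\in\Lambda^N$ and $j\in J_i$, put
\[
z_j=(S_{w_0}\circ\cdots\circ S_{w_{j-1}})^{-1}(z),\qquad \widetilde P_j=\Pi_{d_i}(A_{w_0}\cdots A_{w_{j-1}}).
\]
Let $\theta_j=g^i_{w_j}(\widetilde P_j,\widetilde P_jz_j)$ for $j\in J_i$, and let $\theta_j=p_{w_j}$ if $j$ lies in none of
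the sets $J_i$. Both $z_j$ and $\widetilde P_j$ depend only on $Q$ and $w_0,\dots,w_{j-1}$. Summing successively over
$w_{N-1},\dots,w_0$, we see that $\theta_Q(w)=\prod_{j<N}\theta_j$ is a probability vector on $\Lambda^N$.

From now on let $w=(\omega_0,\dots,\omega_{N-1})$ and $Q=Q_n(X_0)$. By Lemma \ref{guess}, with probability at least
$1-e^{-\eps n}$,
\begin{equation}\label{decode}
-\log\nu_t(Q)\ge\sum_{i=1}^s\sum_{j\in J_i}\ell^i(\omega_j,\widetilde P_j,\widetilde P_jz_j)-\eps n.
\end{equation}

\emph{Estimate of the sum.} By Lemmas \ref{values}, \ref{window} and \ref{birkhoff}, the following hold for all $i$ with
overwhelming probability:
\begin{itemize}
\item[(a)] $\sigma_{d_i}(A_{[0,j)})\ge\exp(-j\chi_i-\delta\chi_1n/2)$ for all $j\in J_i$;
\item[(b)] $\|\widetilde P_j-P^i_j\|\le\delta$ for all $j\in J_i$, with at most $\delta n+L$ exceptions;
\item[(c)] $\sum_{j\in J_i}\varphi_i(T^j\omega)\ge(b_i-\delta-b_{i+1})n\,\E\varphi_i-\eps n$.
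\end{itemize}
None of these events depends on $t$. Assume that they hold, and let $j\in J_i$. We have
$A_{[0,j)}(z_j-X_j)=z-X_0$, a vector of length at most $\sqrt d\,e^{-n}$. Also $j\chi_i\le n-\delta\chi_1n$. Thus
\eqref{sing} and (a) give, for large $n$,
\[
|\widetilde P_j(z_j-X_j)|\le\sqrt d\,e^{-\delta\chi_1n/2}\le\delta.
\]
If $j$ is not one of the exceptions in (b), it follows that
\[
|\widetilde P_jz_j-P^i_jX^0_j|\le\delta+|X_j-X_j^0|+\|\widetilde P_j-P_j^i\|\,R\le(R+2)\delta.
\]
By \eqref{modulus}, the corresponding term of \eqref{decode} is at least $\varphi_i(T^j\omega)-\eps$. An exceptional term is
at least $\varphi_i(T^j\omega)-2K$. For large $n$ we have $L\le\delta n$ and $|J_i|\le b_1n$. Using (c) and \eqref{mean}, we obtain
\[
\sum_{j\in J_i}\ell^i(\omega_j,\widetilde P_j,\widetilde P_jz_j)\ge(b_i-b_{i+1})(h_0-h_i)\,n-(h_0+2b_1+5)\,\eps n.
\]
We sum over $i$ and use \eqref{abel} and \eqref{decode}. With overwhelming probability, uniformly in $t\in U$,
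\[
-\log\nu_t(Q_n(X_0))\ge n(\dim\nu_{t^0}-C\eps),\qquad C=1+s(h_0+2b_1+5).
\]
Since $C$ does not depend on $\eps$ and $X_0$ has law $\nu_t$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{right}]
Let $\alpha<\dim\nu_{t^0}$, and take $c$, $n_0$ and $U$ from Theorem \ref{heavy}. For $q>1$, $t\in U$ and $n\ge n_0$,
\[
\sum_{Q\in\cQ_n}\nu_t(Q)^q\le e^{-(q-1)\alpha n}+e^{-cn}.
\]
Hence $\ltau(q)\ge\alpha(q-1)$ whenever $\alpha(q-1)\le c$. This proves the second assertion. The first follows by taking
$t=t^0$, letting $\alpha$ increase to $\dim\nu_{t^0}$, and using \eqref{easy}.
\end{proof}

\section{The derivative from the left}

It is natural to ask whether unusually light cubes are also exponentially rare. Guessing the word gives no information
about them, and we use coverings instead.

Let $\mu_j$ be the law of the random affine map $S_{[0,j)}$. The \emph{random walk entropy} is
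$h=\lim_jH(\mu_j)/j$. It equals $h_0$ if distinct words of the same length give distinct maps. The corresponding
\emph{Lyapunov dimension} is
\[
\dim_L\nu=\min\Big\{d,\ \min_{1\le k\le d}\Big(k-1+\frac{h-\lambda_1-\dots-\lambda_{k-1}}{\lambda_k}\Big)\Big\}.
\]

\begin{theorem}\label{left}
Assume one of the following conditions{\rm:}
\begin{itemize}
\item[{\rm(i)}] all the matrices $A_a$ are equal{\rm;}
\item[{\rm(ii)}] $\dim\nu\ge\dim_L\nu$.
\end{itemize}
Then $\ltau$ and $\utau$ are differentiable at $q=1$ with derivative $\dim\nu$.
\end{theorem}

Call $\alpha\ge0$ a \emph{covering exponent} if there are families $\mathcal{F}_n\subset\cQ_n$, with
$|\mathcal{F}_n|\le e^{\alpha n}$ for large $n$, such that $Q_n(X_0)\in\mathcal{F}_n$ with overwhelming probability. The
next lemma uses the blowing-up principle of Ahlswede, G\'acs and K\"orner \cite{AGK}, in the form given by McDiarmid's
inequality \cite{McD}.

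\begin{lemma}\label{homog}
If all $A_a$ equal one matrix $A$, then every $\alpha>\dim\nu$ is a covering exponent.
\end{lemma}

\begin{proof}
Let $\eps>0$, $R=\sup|X_0|$ and $N=\lceil n/|\log\rho|\rceil$. For $w\in\Lambda^N$ put $Y(w)=\sum_{j<N}A^jt_{w_j}$. If
$w=(\omega_0,\dots,\omega_{N-1})$, then $|X_0-Y(w)|\le Re^{-n}$.

Let $\mathcal{E}$ be the family of cubes in $\cQ_n$ of mass at least $e^{-n(\dim\nu+\eps)}$. It has at most
$e^{n(\dim\nu+\eps)}$ members, and by \eqref{inprob} their total mass is at least $1/2$ for large $n$. Let $W$ be the set of
words $w'$ for which $Y(w')$ is within $Re^{-n}$ of a cube in $\mathcal{E}$. Then $W$ has probability at least $1/2$.

Let $F(w)$ be the Hamming distance from $w$ to $W$. Changing one letter changes $F$ by at most $1$, so McDiarmid's
inequality bounds each of $\PP(F-\E F\ge u)$ and $\PP(\E F-F\ge u)$ by $e^{-2u^2/N}$. As $\PP(F=0)\ge1/2$, this gives
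$\E F\le\sqrt N$. Hence, for each $\delta>0$, we have $F(w)\le\delta N$ with overwhelming probability.

In that case $Y(w)=Y(w')+z$, where $w'\in W$ and $z$ belongs to the set $Z$ of sums of at most $\delta N$ terms
$A^j(t_a-t_{a'})$ with distinct $j<N$. For small $\delta$ and large $n$,
\[
|Z|\le\sum_{l\le\delta N}\binom Nl|\Lambda|^{2l}\le e^{\eps n}.
\]
Thus $X_0$ is within $2Re^{-n}$ of $Q+z$ for some $Q\in\mathcal{E}$ and $z\in Z$. Each such neighbourhood meets a bounded
number of cubes of $\cQ_n$. So $\dim\nu+3\eps$ is a covering exponent.
\end{proof}

\begin{lemma}\label{lyap}
For every self-affine measure, every $\alpha>\dim_L\nu$ is a covering exponent.
\end{lemma}

\begin{proof}
Every $\alpha>d$ is a covering exponent, because $\nu$ has compact support. Now fix $k$ and $\eps>0$, and put
$j=\lceil n/\lambda_k\rceil$. Choose $L$ with $H(\mu_L)\le L(h+\eps)$. Since
$\mu_{l+m}(S\circ S')\ge\mu_l(S)\mu_m(S')$,
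\[
-\log\mu_j(S_{[0,j)})\le-\sum_{0\le m<\lfloor j/L\rfloor}\log\mu_L(S_{[mL,(m+1)L)})+L\max_a|\log p_a|.
\]
The summands are independent and bounded, so the left-hand side is at most $j(h+2\eps)$ with overwhelming probability.
At most $e^{j(h+2\eps)}$ affine maps satisfy this inequality.

By Lemma \ref{values} we may also assume that $\sigma_l(A_{[0,j)})\le e^{-j\lambda_l+\eps n}$ for all $l$. The point $X_0$
lies in the image under $S_{[0,j)}$ of a fixed ball. The number of cubes of $\cQ_n$ meeting this ellipsoid is at most
\[
C\prod_{l=1}^d\max\{1,e^n\sigma_l(A_{[0,j)})\}\le C'e^{d\eps n}\prod_{l<k}e^{n-j\lambda_l}.
\]
Multiplying the two bounds and letting $\eps\to0$, we see that every number greater than
$k-1+(h-\lambda_1-\dots-\lambda_{k-1})/\lambda_k$ is a covering exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{left}]
Let $\alpha>\dim\nu$. By Lemma \ref{homog} or Lemma \ref{lyap}, it is a covering exponent. The cubes outside
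$\mathcal{F}_n$ have total mass at most $e^{-cn}$, and at most $Ce^{dn}$ of them have positive mass. For $0<q<1$, H\"older's
inequality gives
\[
\sum_{Q\in\cQ_n}\nu(Q)^q\le e^{(1-q)\alpha n}+(Ce^{dn})^{1-q}e^{-qcn}.
\]
For $q$ close to $1$ the second term tends to zero, and so $\ltau(q)\ge\alpha(q-1)$. Together with \eqref{easy}, this shows
that both left derivatives equal $\dim\nu$. The right derivatives are given by Theorem \ref{right}.
\end{proof}

Condition (ii) holds whenever $\dim\nu=d$, in particular for every absolutely continuous self-affine measure. Hochman and
Rapaport \cite{HR} proved it for planar systems which have no common fixed point, are exponentially separated, and whose
linear parts are totally irreducible and not simultaneously conjugate to similarities. For recent work in higher
dimensions see \cite{LPZ}. On the line, the preprint \cite{OAI} proves that $\dim\nu=\min\{1,h/\lambda_1\}$ for every finite
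system of contracting similarities, which is condition (ii). Granting that result, the $L^q$-spectrum of every
self-similar measure on the line is differentiable at $q=1$. No other statement of this paper depends on it.

\section{Convolutions and level sets}

Shmerkin \cite{Sh} observed that a measure of large dimension becomes absolutely continuous after convolution with a
measure of power Fourier decay, and \cite{SS} obtains an $L^q$ density when the first measure is self-similar.
Theorem \ref{heavy} extends this to all self-affine measures.

\begin{theorem}
Let $\eta$ be a probability measure on $\R^d$ with $|\widehat\eta(\xi)|\le C|\xi|^{-\beta}$ for some $\beta>0$. If
$\dim\nu_{t^0}>d-2\beta$, there are $q>1$ and a neighbourhood $U$ of $t^0$ such that $\nu_t*\eta$ has a density in $L^q(\R^d)$
for every $t\in U$.
\end{theorem}

\begin{proof}
Choose $\alpha$ with $d-2\beta<\alpha<\dim\nu_{t^0}$, and take $c$, $n_0$ and $U$ from Theorem \ref{heavy}. Let $\phi$ be a Schwartz
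function with $\widehat\phi=1$ on the unit ball. Put $\phi_n(x)=e^{nd}\phi(e^nx)$ and $\psi_n=\phi_n-\phi_{n-1}$. It suffices to
find $q>1$ with $\sum_{n\ge n_0}\|\nu_t*\eta*\psi_n\|_q<\infty$ for $t\in U$.

Write $\nu_t=\nu'+\nu''$, where $\nu'$ is the restriction to the cubes of $\cQ_n$ of mass at most $e^{-\alpha n}$. The rapid
decay of $\phi$ gives $\|\nu'*\psi_n\|_\infty\le Ce^{(d-\alpha)n}$, while $\|\nu'*\psi_n\|_1\le C$. Since $\widehat{\psi}_n$
vanishes for $|\xi|\le e^{n-1}$, Plancherel's theorem yields
\[
\|\nu'*\eta*\psi_n\|_2\le Ce^{-\beta n}\|\nu'*\psi_n\|_2\le Ce^{-(2\beta-d+\alpha)n/2}.
\]
The $L^1$ norm of the same function is bounded, so its $L^q$ norm decays exponentially for each $1<q\le2$. On the other hand,
\[
\|\nu''*\eta*\psi_n\|_q\le e^{-cn}\|\psi_n\|_q\le Ce^{-cn+d(1-1/q)n}.
\]
Any $q\in(1,2]$ with $d(1-1/q)<c$ therefore has the required property.
\end{proof}

For an arbitrary measure, the points of lower local dimension at most $\alpha$ form a set of Hausdorff dimension at most
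$\alpha$. Our last result says that for self-affine measures this bound is never attained when $0<\alpha<\dim\nu$.

\begin{corollary}
Let $\nu$ be a self-affine measure and let $0\le\alpha<\dim\nu$. There is $c>0$ such that the set
\[
E_\alpha=\Big\{x:\ \liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r}\le\alpha\Big\}
\]
is empty or has Hausdorff dimension at most $\alpha-c$.
\end{corollary}

\begin{proof}
Choose $\alpha<\alpha'<\dim\nu$, and let $c$ be given by Theorem \ref{heavy} for $\alpha'$. Let $0<\eps<\alpha'-\alpha$. If
$x\in E_\alpha$, then for infinitely many $n$ the ball $B(x,e^{-n})$ meets a cube of $\cQ_n$ of mass at least
$3^{-d}e^{-(\alpha+\eps)n}$. For large $n$ these cubes have total mass at most $e^{-cn}$, so there are at most
$3^de^{(\alpha+\eps-c)n}$ of them. Thus $E_\alpha$ is empty if $\alpha+\eps<c$, and otherwise its Hausdorff dimension is at most
$\alpha+\eps-c$. It remains to let $\eps\to0$.
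\end{proof}

\end{document}
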